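# Bounds on the relic density uncertainty from SUSY spectrum calculations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical comparisons have shown that per-cent differences between supersymmetric (SUSY) spectrum codes can change the neutralino relic density by anything from 10% to orders of magnitude. We replace these point-by-point estimates by bounds that hold for the exact solution of the Boltzmann equation, for mass errors of any size, and without knowledge of the cross sections. If the relative mass splitting of a co-annihilation partner rises from $\Delta$ to $\bar\Delta$ at fixed cross sections, the relic density grows at most by the factor $(\bar\Delta/\Delta)\,e^{2\hat x(\bar\Delta-\Delta)}$. Here $\hat x$, typically 24–26, is an explicit function of the abundance and the spectrum. The inequality that fixes $\hat x$ is optimal to about 0.1, and the growth factor is attained asymptotically. We also treat simultaneous errors in any number of splittings and a Higgs resonance of any width. Finally, we show how one solution of the Boltzmann equation encloses the result for another spectrum with a second-order gap.

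## 1 Introduction

The Planck measurement of the cosmic microwave background [1] fixes the density of cold dark matter to one per cent,
$$\Omega\equiv\Omega_{CDM}h^2=0.1200\pm0.0012 . \tag{1}$$
To use this number in a model with a neutralino as the lightest SUSY particle (LSP), one must know how errors in the computed masses propagate to $\Omega$.

Bélanger, Kraml and Pukhov [2] studied this by comparing four spectrum codes in mSUGRA. They found that mass differences of about 1% can give a 10% spread in $\Omega$, and that the spread easily exceeds 30% in the co-annihilation region. Bergeron, Sandick and Sinha [3] later found factors of 3–5 in weak-scale models and up to orders of magnitude in unified ones. The accuracy needed on individual masses was obtained numerically in [4], along lines in mSUGRA. As stressed there, those accuracies are necessary but not always sufficient, and linear error propagation can fail. Further sensitivities were computed in [5], and scale uncertainties of the cross sections in [6]. All these results refer to chosen points or scenarios.

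The analytic picture comes from the sudden freeze-out approximation [7,8]. It gives $\Omega\propto e^{2\Delta x_f}$ when the partners dominate annihilation, with a freeze-out point $x_f$ fixed by the abundance [9]. Matched asymptotic expansions improve on this approximation for given forms of the cross section [10,11]. To our knowledge, neither approach has yielded an inequality valid at physical parameter values for all cross sections.

In this article we derive such inequalities. Let $m$ be the LSP mass and $m(1+\Delta)$ the mass of a partner. Our simplest result is that raising $\Delta$ to $\bar\Delta$ in the Boltzmann factors gives
$$\frac{\bar\Omega}{\Omega}\le\frac{\bar\Delta}{\Delta}\,e^{2\hat x(\bar\Delta-\Delta)} , \tag{2}$$
with $\hat x$ given by Eq. (13). This turns a mass error into a guaranteed error on $\Omega$, and so gives accuracies that are *sufficient* to match Eq. (1).

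Section 2 sets out the assumptions. Sections 3.1 and 3.2 derive the exact response of the abundance and the constant $\hat x$. We then treat one partner in Section 3.3, several partners in Section 3.4 and the Higgs funnel in Section 3.5. Section 4 compares two given spectra directly, and Section 5 concludes.

No spectrum or relic density code was run for this work. All numbers are evaluations of closed formulas or are quoted from the literature. We assume standard cosmology, kinetic equilibrium, and chemical equilibrium among the co-annihilating species.

## 2 Mass spectrum and relic density

With $x=m/T$, the total yield obeys [7,8]
$$Y'=-\lambda\,(Y^2-y^2),\qquad Y(x_{\rm in})=y(x_{\rm in}), \tag{3}$$
where $x_{\rm in}>0$. The equilibrium yield $y$ is positive, continuously differentiable and decreases to zero. The rate $\lambda\ge0$ is bounded and piecewise continuous, and we set it to zero beyond the present epoch $x_0$. We write
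$$Y_0=Y(\infty),\qquad A(x)=\int_x^\infty\lambda\,dx',\qquad \Omega=2.742\times10^8\,(m/{\rm GeV})\,Y_0 .$$
Since $(Y-y)'\ge-\lambda(Y+y)(Y-y)$, we have $Y\ge y$, and hence $Y$ is non-increasing.

The inequalities of Sections 3.1, 3.2 and 4 place no further condition on the shape of $\lambda$. They therefore cover loop corrections and bound-state effects whenever these enter through an effective rate.

In Sections 3.3–3.5 we use the non-relativistic expressions [7]
$$\lambda=\sum_{ij}\phi_{ij}\,r_ir_j,\qquad r_i=\frac{G_ie^{-\Delta_ix}}{\sum_kG_ke^{-\Delta_kx}},\qquad y=\frac{0.145\,g_1}{h_{\rm eff}}\,x^{3/2}e^{-x}\sum_kG_ke^{-\Delta_kx}. \tag{4}$$
Species 1 is the LSP, $\Delta_i=m_i/m-1$, and $G_i=(g_i/g_1)(m_i/m)^{3/2}$, where $g_i$ counts internal states. The cross sections enter through $\phi_{ij}\propto g_*^{1/2}\langle\sigma_{ij}v\rangle/x^2$. We assume that, for some $\nu\ge0$,
$$x^\nu\phi_{ij}(x)\ \text{ is non-increasing.} \tag{5}$$

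For $\nu=0$ this is no restriction on a temperature-independent cross section. Indeed, $\langle\sigma v\rangle$ is $x^{3/2}$ times the Laplace transform of a non-negative function. It is thus enough that $g_*^{1/2}x^{-1/2}$ does not increase, which we assume. For non-increasing $g_*$ one may take $\nu=2$ for constant or $p$-wave $\sigma v$, and $\nu=3/2$ for an attractive Coulomb enhancement of the $s$ wave.

We also need constants $C,k>0$ with
$$y(x)\le Ce^{-kx}. \tag{6}$$
They do not depend on the cross sections. For numerical values we take $m\ge50$ GeV and the conservative Standard Model estimate $h_{\rm eff}\ge60\min(1,T/{\rm GeV})$. Since $x^{3/2}\max(1,x/50)\le27.9\,e^{0.06x}$, we may choose
$$k=0.94,\qquad C=0.068\,g,\qquad g=g_1\sum_iG_i . \tag{7}$$

A bar denotes the second of two spectra. We pass from one to the other in two steps.

1. We change the critical parameters. These are the $\Delta_i$ in the exponentials of Eq. (4), or the position of a resonance.
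2. We change everything else, including couplings, widths, the $G_i$ and the overall mass scale. Let this multiply $\lambda(x)$ and $y(x)$ by factors between $e^{-\epsilon}$ and $e^{\epsilon}$.

We show below that the second step changes $\ln\Omega$ by at most $\epsilon+|\ln(\bar m/m)|$. This amount is to be added to the bounds of Sections 3.3–3.5, which concern the first step.

## 3 Results

### 3.1 Arbitrary change of the spectrum

Define
$$u(x)=\exp\Big(-\int_x^\infty\lambda Y\,dx'\Big),\qquad q=\frac{Y^2u^2}{Y_0^2},\qquad F=\frac{(Y^2-y^2)\,u^2}{Y_0^2}.$$
Equation (3) gives
$$(Yu)'=\lambda y^2u,\qquad (Yu^2)'=\lambda(Y^2+y^2)u^2,\qquad F'=-\frac{(y^2)'\,u^2}{Y_0^2}. \tag{8}$$
Thus $q$ increases to 1, while $F\le q$ increases from 0 to 1. We may regard $dF$ as the probability distribution of the freeze-out time.

Let $\lambda$ and $y$ depend smoothly on a parameter $t$, and let a dot denote $\partial_t$. Differentiating Eq. (3), we find
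$$(\dot Yu^2)'=-Y_0^2F\dot\lambda+2\lambda y\dot y\,u^2 .$$
We integrate this and use $\int\dot\lambda F\,dx=\int\dot A\,dF$. The result is
$$\frac{d\ln Y_0}{dt}=-\int\frac{\dot A}{A}\,dQ+\int\frac{\dot y}{y}\,d\Pi,\qquad dQ=Y_0A\,dF,\qquad d\Pi=\frac{Y_0}{Y}\,dq . \tag{9}$$
Here $dq$ includes a point mass $q(x_{\rm in})$ at $x_{\rm in}$, which accounts for the initial condition.

The sum $M=Q+\Pi$ is a probability measure, and for every $a\ge x_{\rm in}$
$$M(x>a)\le \frac{y(a)^2}{Y_0^2}. \tag{10}$$
To see this, integrate $dQ$ by parts and use the second identity in Eq. (8):
$$M(x\le a)=Y_0A(a)F(a)+u(a)\sqrt{q(a)} .$$
This tends to 1 as $a\to\infty$. From $u'=\lambda Yu\le\lambda Y_0$ we get $u\ge1-Y_0A$. Together with $\sqrt q\ge F$, this gives $M(x\le a)\ge F(a)$. Finally, the last identity in Eq. (8) and $u\le1$ give $1-F(a)\le y(a)^2/Y_0^2$.

For the second step of Section 2 we interpolate $\ln\lambda$ and $\ln y$ linearly in $t\in[0,1]$. Then $|\dot A/A|\le\epsilon$ and $|\dot y/y|\le\epsilon$, so $\ln Y_0$ changes by at most $\epsilon$, as announced. This much is an instance of the known non-expansiveness of Riccati flows [12].

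An error in a mass splitting is harder, because it changes $\ln\lambda$ by an amount that grows like $x$. We must therefore locate the weight $Q$.

### 3.2 The effective freeze-out point

Let $w=\int d\Pi$, so that $\int dQ=1-w$. The key inequality is that, for every rate $\lambda$,
$$\int\ln\frac{Y_0}{y}\,dF\le\ln(2w)+\frac14 . \tag{11}$$
It expresses a trade-off. Freeze-out can be late only if $w$ is large, and then the abundance responds weakly to the rate.

To prove it, set $z=y/Y$ and $\eta=\ln(Y_0/Y)$. We use $q\in(0,1)$ as integration variable, keeping all quantities at their initial values for $q\le q(x_{\rm in})$. From $q'=2\lambda Yz^2q$ and $\eta'=\lambda Y(1-z^2)$ we have
$$\frac1{z^2}=1+2q\frac{d\eta}{dq},\qquad w=\int_0^1e^\eta\,dq .$$
The first relation also holds on the initial interval, where $z=1$.

Next, $F=q-qz^2$ and $dF=-2qz^2\,d\ln y$. An integration by parts therefore gives
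$$\int\ln\frac{Y_0}{y}\,dF=\frac12+\int_0^1(\eta-\ln z)\,dq .$$
We apply $\ln s\le s-1$ to $s=(1-q)/z^2$ and use $\int_0^1\ln(1-q)\,dq=-1$:
$$-2\int_0^1\ln z\,dq\le\int_0^1(1-q)\Big(1+2q\frac{d\eta}{dq}\Big)dq=\frac12-2\int_0^1(1-2q)\,\eta\,dq .$$
The left side of Eq. (11) is thus at most $\frac34+\int_0^12q\,\eta\,dq$. Jensen's inequality for the density $2q$ gives
$$\int_0^12q\,(\eta-\ln2q)\,dq\le\ln w .$$
Since $\int_0^12q\ln2q\,dq=\ln2-\frac12$, Eq. (11) follows.

By Eq. (6), $kx\le\ln(C/y)$. Hence
$$(1-w)\int x\,dF\le\hat x\equiv\frac1k\,\max_{0<v\le1}\,(1-v)\ln\frac{2e^{1/4}Cv}{Y_0}. \tag{12}$$
The maximum lies at $v=1/\xi$, where $\xi e^\xi=2e^{5/4}C/Y_0$. With the constants of Eq. (7),
$$\hat x=\frac{(\xi-1)^2}{k\,\xi},\qquad \xi+\ln\xi\simeq20.8+\ln\Big(g\,\frac{m}{\rm GeV}\,\frac{0.12}{\Omega}\Big). \tag{13}$$

We will use Eq. (12) in the following form. Split the rate into channels, $A=\sum_cA_c$, with shares
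$$f_c=\frac{\int A_c\,dF}{\int A\,dF}.$$
By Eq. (9), $f_c$ is proportional to $-\partial\ln\Omega/\partial\ln\sigma_c$. If the functions $e_c$ are non-negative, non-decreasing and concave on $[0,\infty)$, then
$$\sum_cY_0\int A_c\,e_c(x)\,dF\le\sum_cf_c\,e_c(\hat x). \tag{14}$$
Indeed, $A_c$ decreases and $e_c$ increases. Chebyshev's integral inequality therefore bounds each term by $f_c(1-w)\int e_c\,dF$. Concavity and $e_c(0)\ge0$ bound this by $f_c\,e_c\big((1-w)\int x\,dF\big)$. In particular, $\int x\,dQ\le\hat x$.

The constant $\hat x$ can hardly be lowered. Take $y=Ce^{-x}$ and $\lambda$ constant up to $x_0$, a case solved by Bessel functions (compare [11]). Put $\zeta=\lambda y$ and $L=K_0(\zeta(x_0))$. Up to corrections to the integrals below that are exponentially small in $L$ and in $\zeta(x_{\rm in})$, we may use
$$Y=y\,\frac{K_1(\zeta)}{K_0(\zeta)},\qquad Y_0=\frac1{\lambda L},\qquad dF=2\zeta K_0^2(\zeta)\,|d\zeta|,\qquad Y_0A=1+\frac{\ln(\zeta/2)+\gamma_E}{L}.$$
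The moments are $\int\zeta^s\,dF=2^s\,\Gamma(1+s/2)^4/\Gamma(2+s)$. So $\ln\zeta$ has mean $\ln2-1-\gamma_E=-0.884$ and variance 1, and
$$\int x\,dQ=\Big(1-\frac1L\Big)\Big(\ln\frac{C}{LY_0}+0.884\Big)-\frac1L .$$
Now choose $L=\xi$. Equation (12) has the same form, with $\ln2+\frac14=0.943$ in place of 0.884 and without the last term. The gap is below $0.06+1/\xi\approx0.1$. Given Eq. (6) and $Y_0$, the bound $\int x\,dQ\le\hat x$ is therefore optimal to about 0.4%.

For finite changes we evaluate $\hat x$ at any $Y_{\min}$ not exceeding the yields at the two ends of the path. This is legitimate because $\hat x$ decreases with $Y_0$, and every path contains a segment on which the yield passes between its end values while staying between them. When the second step is included, one may take $e^{-\epsilon}$ times the smaller of the two codes' yields.

### 3.3 One co-annihilation partner

Consider one partner or degenerate multiplet, such as a stau, stop or gluino, with splitting $\Delta$, weight $G$ and equilibrium fraction $r$. Then
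$$\lambda=\sum_{n=0}^2\phi_nP_n,\qquad P_n=r^n(1-r)^{2-n},$$
where $n$ counts the partners in the initial state. Let
$$E_\nu(s)=\int_1^\infty v^{-\nu}e^{-sv}\,dv,\qquad D_\nu(s)=-\frac{d\ln E_\nu}{d\ln s}=\frac{e^{-s}}{E_\nu(s)}+1-\nu .$$
For all cross sections obeying Eq. (5), we will show that
$$-\frac{2G}{e}\le\frac{\partial\ln\Omega}{\partial\ln\Delta}\le f_1D_\nu(\hat x\Delta)+f_2D_\nu(2\hat x\Delta)\le D_\nu(2\hat x\Delta). \tag{15}$$
On integration, for $\bar\Delta>\Delta$,
$$\boxed{\ \frac{\bar\Omega}{\Omega}\le\frac{E_\nu(2\hat x\Delta)}{E_\nu(2\hat x\bar\Delta)}\ } \tag{16}$$
Since $E_0(s)=e^{-s}/s$, the case $\nu=0$ is Eq. (2).

We first check that $D_\nu$ is admissible in Eq. (14). The function $S=e^sE_\nu(s)$ is the mean of $1/(s+\theta)$ over a Gamma distribution of shape $\nu$, with $\theta=0$ if $\nu=0$. Hence $1/S$ increases. It is concave because $2S'^2\le SS''$ by the Cauchy–Schwarz inequality. Moreover $s\le D_\nu(s)\le s+1$, the upper bound following from Jensen's inequality.

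Now $-\partial_\Delta\ln P_n=x(n-2r)$, and $P_n$ depends only on the product $\Delta x$. For $n=1,2$, integration by parts gives
$$\Delta\int_x^\infty x'(n-2r)\,x'^{-\nu}P_n\,dx'=x^{1-\nu}P_n(x)+(1-\nu)\int_x^\infty x'^{-\nu}P_n\,dx' .$$
We also have $P_n(x')\ge P_n(x)e^{-n\Delta(x'-x)}$, so the last integral is at least $x^{1-\nu}P_n(x)S(n\Delta x)$. With $e_n(x)=D_\nu(n\Delta x)/\Delta$, it follows that
$$\int_x^\infty\big[x'(n-2r)-e_n(x)\big]\,x'^{-\nu}P_n\,dx'\le0 .$$
The function $x'(n-2r)$ increases wherever it is positive. The bracket therefore changes sign once, from negative to positive. The inequality then survives multiplication of the integrand by the non-negative, non-increasing factor $x'^\nu\phi_n$. Thus
$$-\partial_\Delta A_n\le e_nA_n .$$

The channel $n=0$ and the term $\partial_\Delta\ln y=-xr$ contribute negatively to Eq. (9). Equation (14) now gives the upper bounds in Eq. (15). The lower bound follows from Eq. (9), because $-\partial_\Delta\ln\lambda\ge-2xr$ and $xr\le G/(e\Delta)$.

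Equation (16) is asymptotically sharp. To show this we note that, for any $a$,
$$\frac1{A(a)+1/y(a)}\le Y_0\le\frac1{A(a)}+y(a). \tag{17}$$
The left inequality follows from $(1/Y)'\le\lambda$. For the right one, $V=Y-y(a)$ obeys $V'\le-\lambda V^2$ for $x>a$ as long as it is positive.

Take a rare partner that alone annihilates, that is $G\to0$ with $\lambda=e^Xx^{-\nu}e^{-2\Delta x}$. Let $X\to\infty$ and $x_0/X\to\infty$ at fixed $s=2X\Delta$. We apply Eq. (17) at $a=(1\mp\theta)X$ and then let $\theta\to0$. This gives
$$Y_0\,e^XX^{1-\nu}E_\nu(s)\to1 .$$
Hence $\bar\Omega/\Omega\to E_\nu(s)/E_\nu(\bar s)$. At the same time $\hat x/X\to1/k$, and $k$ can be taken arbitrarily close to 1 by enlarging $C$.

Table 1 lists the accuracy on $\Delta M=m\Delta$ that suffices for Planck precision. It follows from Eq. (15) with $\nu=0$, which gives
$$\Big|\frac{\partial\ln\Omega}{\partial\Delta M}\Big|\le\frac{2\hat x}{m}+\frac1{\Delta M}$$
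whenever $2G/e\le1+2\hat x\Delta$. This condition holds in all three rows.

| Partner | $m$ (GeV) | $\Delta M$ (GeV) | $\hat x$ | Sufficient accuracy |
|---|---|---|---|---|
| $\tilde\tau_1$ | 140 | 7.6 | 24.4 | 20 MeV |
| $\tilde\tau_1$ | 500 | 5 | 25.7 | 32 MeV |
| $\tilde t_1$ | 1000 | 30 | 26.4 | 115 MeV |

*Table 1: Errors in $\Delta M$ whose effect on $\ln\Omega$ through the Boltzmann factors is below 0.01 for any cross sections. We use $\Omega=0.12$ and $g\le10$.*

Near the end of a co-annihilation strip, no linear rule holds uniformly. Starting from $\Delta=0$, with $s=2\hat x\bar\Delta$, Eq. (16) gives $1+s\ln(1/s)+O(s)$ for $\nu=2$ and $1+\sqrt{\pi s}+O(s)$ for $\nu=3/2$. By the sharpness just shown, the worst case does have this non-analytic behaviour.

In Table 2 we set our formulas beside three pairs of spectra from [2]. The last column integrates the share-weighted bound of Eq. (15), with $f_1$ and $f_2$ replaced by the averages of the contributions listed there for the two codes.

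| Point in [2] | Codes | $\Delta\to\bar\Delta$ | $\hat x$ | Found in [2] | Eq. (2) | With shares |
|---|---|---|---|---|---|---|
| Table 3, $\tilde\tau_1$ | SPHENO, SUSPECT | 0.097 → 0.148 | 23.6 | 0.41 | 2.9 | 0.48 |
| Table 7, $\tilde\tau_1$ | ISAJET, SPHENO | 0.025 → 0.079 | 25.6 | 1.6 | 3.9 | 2.2 |
| Table 8, $\tilde t_1$ | ISAJET, SPHENO | 0.092 → 0.212 | 27.7 | 3.4 | 7.5 | 4.2 |

*Table 2: Values of $\ln(\bar\Omega/\Omega)$ (last three columns), with $\nu=0$.*

This table is only an illustration. The listed contributions are incomplete and only approximate the $f_n$, and we have ignored $\epsilon$ and further partners. Even so, the discrepancies found in [2] reach about 70–85% of the share-weighted value. At the SPHENO point of the first row, Eq. (15) gives about 12% per GeV, close to the empirical 10% per GeV of [2,4]. Equation (2) is larger because it must also cover models in which only the partners annihilate.

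### 3.4 Several partners, simultaneous errors

Now let all splittings change at once, by amounts $d_i=\bar\Delta_i-\Delta_i$ of either sign, with $d_1=0$. Define
$$\delta=\max_{i,j}|d_i-d_j|,\qquad x_*=\frac1k\ln\frac{C}{Y_{\min}} .$$
Let $\Delta>0$ be the smallest partner splitting in either spectrum, and let $\ell$ be the larger of the two values of $-\ln r_1(x_*)$. Under Eq. (5) with $\nu=0$,
$$\Big|\ln\frac{\bar\Omega}{\Omega}\Big|\le\delta\,\Big[\,2x_*+\frac1k+\frac{1+2\ell}{\Delta}\Big]. \tag{18}$$
The number of species enters only through logarithms. For $m=1$ TeV, $g=10$ and $\Omega=0.12$ one has $x_*=29.9$.

To derive Eq. (18) we interpolate the $\Delta_i$ linearly. Since $1/r_1$ is convex in $t$, we have $r_1(x_*)\ge e^{-\ell}$ along the whole path. From Eq. (4),
$$|\dot r_i/r_i|\le x\,\delta\,(1-r_i),\qquad|\dot y/y|\le x\,\delta .$$
Fix $x\ge x_*$ and put $\tau=x'-x$. With $\lambda_{ij}=\phi_{ij}r_ir_j$,
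$$|\dot A(x)|\le2\delta\,xA(x)+\delta\sum_{ij}\int_0^\infty\tau\,(2-r_i-r_j)\,\lambda_{ij}\,d\tau . \tag{19}$$
With $O=e^\ell-1$, we have $1/r_1\le1+Oe^{-\Delta\tau}$. We bound the two factors $\tau(1-r_i)$ and $\tau(1-r_j)$ separately.

For an LSP in the initial state, $1-r_1\le O/(e^{\Delta\tau}+O)$. This is a decreasing function of $\tau$ with integral $\ell/\Delta$. Hence $\tau(1-r_1)\le\ell/\Delta$.

For a partner we use $1-r_i\le1$ and bound the mean of $\tau$. In a channel with $n\ge1$ partners, $\lambda_{ij}$ is a non-increasing function times $e^{-n\Delta\tau}r_1^2$. Dropping that function can only raise the mean. The remaining weight satisfies
$$n\Delta\int_0^\infty e^{-n\Delta\tau}r_1^2\,d\tau\ge\int_0^1\frac{n\,v^{n-1}\,dv}{(1+Ov)^2}\ge e^{-n\ell}.$$
Its normalized tail is therefore at most $\min(1,e^{n(\ell-\Delta\tau)})$, and its mean is at most $(\ell+1/n)/\Delta$.

Adding the contributions of $n$ partners and $2-n$ LSPs, the sum in Eq. (19) is at most $A(1+2\ell)/\Delta$. For $x<x_*$ we use in addition $|\dot\lambda|\le2x_*\delta\,\lambda$ on $[x,x_*]$. Both $|\dot A/A|$ and $|\dot y/y|$ are thus bounded everywhere by
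$$\delta\,\big[\,2\max(x,x_*)+(1+2\ell)/\Delta\,\big].$$
Equations (6) and (10) give $M(x>a)\le e^{-2k(a-x_*)}$, so that $\int\max(x,x_*)\,dM\le x_*+1/(2k)$. Inserting this in Eq. (9) and integrating over $t$ proves Eq. (18).

### 3.5 Higgs funnel

Let the rate be an arbitrary fixed background plus a Breit–Wigner term,
$$\lambda_R=\kappa(x)\int_0^\infty\frac{\omega^{l+1/2}\,e^{-x\omega}\,d\omega}{(\omega-\omega_R)^2+\gamma^2},\qquad\omega_R=\frac{m_R^2}{4m^2}-1>0,\qquad\gamma=\frac{m_R\Gamma_R}{4m^2}.$$
Here $\kappa\propto g_*^{1/2}x^{-1/2}$ is non-increasing. We have $l=0$ for the pseudoscalar and $l=1$ for a CP-even Higgs boson. Interference with the background is not included. Then, for every width,
$$-\frac{l+3/2}{\omega_R}\le\frac{\partial\ln\Omega}{\partial\omega_R}\le\hat x+\frac{3/2-l}{\omega_R}. \tag{20}$$

To see this, write $A_R$ as an integral over $\omega$, with $\kappa e^{-x\omega}$ replaced by $J=\int_x^\infty\kappa\,e^{-x'\omega}dx'$. Since $\kappa$ is non-increasing,
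$$0\le-\partial_\omega\ln J\le x+1/\omega .$$
We split the integral at the resonance and, in each part, differentiate at fixed $v$.

- Below it, set $\omega=\omega_Rv$. Minus the logarithmic derivative of the integrand is $-v\,\partial_\omega\ln J+(2\theta-l-\frac32)/\omega_R$, where $\theta\in[0,1]$ comes from the denominator.
- Above it, set $\omega=\omega_R+v$. The same quantity is $-\partial_\omega\ln J-(l+\frac12)/\omega$.

Both expressions lie between $-(l+\frac32)/\omega_R$ and $x+(\frac32-l)/\omega_R$. As $y$ is unchanged, Eqs. (9) and (14) give Eq. (20). For a finite shift,
$$\Big|\ln\frac{\bar\Omega}{\Omega}\Big|\le\hat x\,|\bar\omega_R-\omega_R|+\Big(l+\frac32\Big)\Big|\ln\frac{\bar\omega_R}{\omega_R}\Big| . \tag{21}$$

As an example take $m=500$ GeV, $\omega_R=0.1$, $g=2$ and $\Omega=0.12$, so that $\hat x=24.0$. An error of 120 MeV in the pseudoscalar mass then moves $\ln\Omega$ by less than 0.01, however narrow the resonance.

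## 4 Direct comparison of two spectra

When the cross sections are known, a single solution of Eq. (3) gives a much tighter statement. Suppose $\lambda$ and $\bar\lambda$ are positive up to $x_0$. By Eq. (8), the three weights below together form a probability measure. To each we assign a ratio $R$.

| Part | Weight | $R$ |
|---|---|---|
| annihilation | $\lambda Y^2u^2\,dx/Y_0$ | $\lambda/\bar\lambda$ |
| production | $\lambda y^2u^2\,dx/Y_0$ | $\bar\lambda\bar y^2/(\lambda y^2)$ |
| initial point | $yu^2/Y_0$ at $x_{\rm in}$ | $\bar y/y$ |

Denoting the average over this measure by $\langle\cdot\rangle$, we have
$$\frac1{\langle1/R\rangle}\le\frac{\bar Y_0}{Y_0}\le\langle R\rangle . \tag{22}$$
This is an application of the primal and dual bounds for Riccati equations known in control theory [13]. For a direct proof, set $p=Yu$ and complete squares:
$$(\bar Yu^2)'=\big(\bar\lambda\bar y^2-\bar\lambda\bar Y^2+2\lambda Y\bar Y\big)u^2\le\Big(\bar\lambda\bar y^2+\frac{\lambda^2Y^2}{\bar\lambda}\Big)u^2,$$
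$$\Big(\frac{p^2}{\bar Y}\Big)'=\bar\lambda p^2+\frac{2pp'}{\bar Y}-\frac{\bar\lambda\bar y^2p^2}{\bar Y^2}\le\bar\lambda p^2+\frac{p'^2}{\bar\lambda\bar y^2}.$$
Integrating, with $p'=\lambda y^2u$, gives $\bar Y_0\le Y_0\langle R\rangle$ and $Y_0^2/\bar Y_0\le Y_0\langle1/R\rangle$.

The geometric mean of the two bounds is correct to within the factor
$$\sqrt{\langle R\rangle\langle1/R\rangle}\le\langle\cosh\ln R\rangle .$$
If the rates differ by up to 10%, in the sense that $|\ln R|\le0.1$, the second abundance is thus fixed to about 0.5%. The weights depend only on the first spectrum, so they serve for a whole error region.

## 5 Conclusions

We have bounded the effect of spectrum errors on the relic density, which had previously been estimated by comparing codes at selected points. The bounds hold for the exact solution of Eq. (3) and for finite errors. They rest on the response formula (9) and the inequality (11), which fix a nearly optimal effective freeze-out point $\hat x$ without reference to the cross sections.

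For one co-annihilation partner, the worst-case growth of $\Omega$ is given by Eq. (16) and is attained asymptotically. In our examples, splittings known to 20–115 MeV keep the error from the Boltzmann factors within Planck precision. Equations (18) and (21) cover simultaneous errors and resonances. We do not claim that their constants are optimal.

These results do not reduce the errors in the masses and couplings themselves. In the focus point region, where the codes disagree on $\mu$ and hence on the LSP couplings [2,3], $\epsilon$ is large and the bounds are correspondingly wide. Scenarios in which kinetic equilibrium or chemical equilibrium among the partners is lost require coupled equations and are not covered.
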